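# The capacity of finite-chain-ring matrix channels for all packet and noise shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Nóbrega, Kschischang and Silva found the asymptotic capacity of the channel $Y=AX+Z$ over a finite chain ring when the packets are long and the noise module is free. We remove both hypotheses. The answer is a maximum over monotone sequences, and it can be smaller than the sum of the corresponding finite-field capacities. We prove a strong converse and construct explicit, polynomial-time, one-shot codes that achieve the asymptotic capacity. Over fields we also give a formula that is accurate to a bounded number of bits for all parameters.

## 1. The problem and the results

Let $R$ be a finite commutative chain ring with maximal ideal $\pi R$, residue field $\mathbb F$ of size $q$, and chain length $s$. Logarithms are to base $q$, and $x_+=\max(x,0)$. Implied constants are absolute unless a subscript says otherwise.

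For a finite $R$-module $M$, put
$$M_j=\pi^{j-1}M,\qquad \operatorname{gr}_jM=M_j/M_{j+1},\qquad r_j(M)=\dim_{\mathbb F}\operatorname{gr}_jM .$$
The *type* of $M$ is the nonincreasing sequence $(r_1(M),\dots,r_s(M))$. It is the "shape" of [1] in reverse order. The type of a matrix is the type of its row module, and *rank* $t$ means type $(t,\dots,t)$.

Fix $m=m_1\ge\dots\ge m_s\ge0$. The packet space is
$$\Omega=\sum_{j=1}^s\pi^{s-j}(R^{m_j}\times 0)\subseteq R^m,$$
which has type $(m_j)$. Fix $1\le n\le N$ and a type $(t_j)$ with $t_j\le\min(N,m_j)$. The *multiplicative-additive matrix channel* of [1, §IX] is
$$Y=AX+Z .$$
The input $X$ has $n$ rows in $\Omega$. The matrix $A\in R^{N\times n}$ is uniform of rank $n$. The matrix $Z$ is uniform among matrices of type $(t_j)$ with $N$ rows in $\Omega$. These three matrices are independent. Let $C=\max I(X;Y)$ be the capacity.

### Previous results

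**Chain rings.** Feng, Nóbrega, Kschischang and Silva [1] assume that $t_1=\dots=t_s=t$ and $m_s\ge 2N$. They show that the leading term of $C$ is $\sum_j k(m_j-t-k)$, where $k=\min(n,N-t)$, and give efficient codes attaining it. For general parameters they give an upper bound. To my knowledge these remain the best results for $s\ge2$. Related work treats the coherent channel without additive noise [5] and minimum-distance submodule codes [6].

**Fields** ($s=1$, $n=N$). Silva, Kschischang and Kötter [2] obtained the leading term $(m-n)(n-t)$ for $m\ge2n$. Blackburn and Claridge [4] removed that restriction: the leading term is $(m-n)(n-t)$ if $2n\le m+t$, and $(m-t)^2/4$ otherwise. Earlier [3], they reduced the exact capacity to a numerical optimization over distributions of the input rank.

### New results

Call an integer sequence $(k_j)$ *admissible* if $n\ge k_1\ge\dots\ge k_s\ge0$. Define
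$$f_j(k)=\min(k,N-t_j)\,(m_j-t_j-k)_+,\qquad F=\max_{(k_j)\text{ admissible}}\ \sum_{j=1}^s f_j(k_j).$$
Dynamic programming computes $F$ in $O(sn)$ arithmetic operations. Also put
$$\Delta=\sum_j(m_j-t_j),\qquad L=\log\binom{\min(N,m)+s}{s},\qquad K=\prod_{i\ge1}(1-q^{-i})^{-1}.$$
Note that $K<4$ and $\log K=O(1/q)$.

**Theorem 1 (capacity).** For every $R$ and all parameters,
$$F-O\!\left(\frac{\Delta+s}{q}\right)\le C\le F+L+O\!\left(\frac{\Delta+s}{q}\right).$$

Thus $C\to F$ as $q\to\infty$ with the other parameters fixed. Also $C=F+O(sm)$, which determines the normalized asymptotic capacity of [1] in all cases.

**Theorem 2 (one-shot coding).** Let $v\ge0$ be an integer.

(a) There is an explicit code with at least $q^{F-v\Delta}$ codewords whose error probability in one channel use is at most $2s\,q^{-v}/(q-1)$. This holds for every codeword and every fixed $A$ of rank $n$. Decoding takes $O(s(N+m)^3)$ ring operations.

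(b) For $u\ge 0$, every one-shot code with at least $K^{2s+2}q^{F+L+v\Delta+u}$ codewords has average success probability at most $sK^2q^{-(v+1)^2}+q^{-u}$.

For fields we can also identify the term of order $m$. Let $\rho_k$ be the expected rank of the upper-left $(N-t)\times k$ block of a uniform matrix in $\mathrm{GL}_N(\mathbb F)$. Explicitly,
$$\rho_k=\binom Nk_q^{-1}\sum_r r\,q^{r(t-k+r)}\binom{N-t}{r}_q\binom{t}{k-r}_q .$$

**Theorem 3 (fields).** Let $s=1$ and $G=\max_{0\le k\le\min(n,m-t)}\rho_k(m-t-k)$. Then
$$G-O(1/q)\le C\le G+\log 8+O(1/q).$$
In particular, $C$ and $G$ differ by a bounded number of bits, uniformly in $q,n,N,m,t$.

For example, $q=2$, $n=N=10$, $m=20$, $t=2$ gives $F=80$ and $G\approx73.14$. The value computed numerically in [3] is $C=73.290$. Section 7 shows that the loss of order $\Delta/q$ in Theorem 1 really occurs. For $s\ge2$ we do not determine the term of order $m$.

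### Consequences

**Free noise.** On $\{0,\dots,n\}$, the function $f_j$ is maximized at
$$k_j^\circ=\min\{n,\ N-t_j,\ \lfloor (m_j-t_j)/2\rfloor\}.$$
If all $t_j$ equal $t$, this sequence is admissible, so $F=\sum_jk_j^\circ(m_j-t-k_j^\circ)$. This contains the formulas of [1], [2] and [4].

**The levels interact.** Take $R=\mathbb Z_4$, $\Omega=R^{8u}$, $n=N=4u$ and noise type $(2u,0)$. Since $f_2$ increases on $[0,n]$, we may take $k_2=k_1$. The optimum is $k_1=3u$, so $C=21u^2+O(u)$. The sum of the two field capacities has leading term $24u^2$, as does the general upper bound of [1, Corollary 3]. That bound is therefore not tight even for long packets.

**Abandoning a level can be optimal.** Take $R=\mathbb Z_4$, $\Omega=R^N$, $n=N$ and noise type $(t,0)$. Allow real $k_j$. Replacing $k_1$ and $k_2$ by the point of $[k_2,k_1]$ nearest to $N/2$ does not decrease the sum. Hence
$$C=\max\{(2N-t)^2/8,\ N^2/4\}+O(N).$$
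Beyond $t=(2-\sqrt2)N$, further noise costs nothing to leading order.

**Principal ideal rings.** Over a finite commutative principal ideal ring, the Chinese remainder theorem splits the channel into independent chain-ring channels, as in [1, §VI]. Their capacities in bits add, so Theorem 1 covers this case too.

## 2. Preliminaries

Write $\operatorname{soc}M=\{x\in M:\pi x=0\}$. We use four standard facts.

**(P1)** The number $r_j(M)$ equals both $\dim\operatorname{soc}M_j$ and the least number of generators of $M_j$. So it is monotone under inclusion and subadditive under sums. Moreover,
$$|M|=q^{\sum_j r_j(M)},\qquad |\operatorname{Hom}(M,M')|=q^{\sum_j r_j(M)r_j(M')}.$$
These statements follow from the decomposition into cyclic modules.

**(P2)** If $a_j\le b_j$ for all $j$, a module of type $(b_j)$ has between $q^{\sum a_j(b_j-a_j)}$ and $K^sq^{\sum a_j(b_j-a_j)}$ submodules of type $(a_j)$. Indeed, by [7] (see also [1, §III]) the exact number is
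$$\prod_j q^{a_{j+1}(b_j-a_j)}\binom{b_j-a_{j+1}}{a_j-a_{j+1}}_q,\qquad a_{s+1}=0,$$
and $q^{a(b-a)}\le\binom ba_q\le Kq^{a(b-a)}$.

**(P3)** If $r_1(M)\le N$, a uniform $N$-tuple in $M$ generates $M$ with probability at least $1/K$, by Nakayama's lemma. The group $\mathrm{GL}_N(R)$ is transitive on generating $N$-tuples. Indeed, row operations reduce such a tuple to a minimal generating set followed by zeros, and two minimal generating sets differ by an invertible matrix.

**(P4)** For integers $a,b\ge0$, a uniform linear map $\mathbb F^x\to\mathbb F^y$ satisfies
$$\Pr(\dim\ker\ge a,\ \dim\operatorname{coker}\ge b)\le Kq^{-ab}.$$
Indeed, the event forces the map to kill a subspace of codimension $r=\min(x-a,y-b)\ge 0$. A union bound gives $Kq^{-(x-r)(y-r)}$.

Throughout, $U,E,V$ denote the row modules of $X,Z,Y$. Put
$$S=U+E=U+V,\qquad \sigma_j=r_j(S),\qquad \lambda_j=r_j(V).$$
The module $E$ is uniform among submodules of $\Omega$ of type $(t_j)$. By (P3), given $X$ and $E$, the matrices $AX$ and $Z$ are independent uniform generating tuples of $U$ and $E$. The sum of independent uniform elements of $U^N$ and $E^N$ is uniform on $S^N$. Hence
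$$\Pr(Y=y\mid X,E)\le K^2|S|^{-N}\,\mathbf 1[y\in S^N].\tag{1}$$

Let $\nu_j$ be the dimension of the image of $V_j$ in $\operatorname{gr}_jS$. For a uniform element of $S^N$, this is the rank of a uniform $N\times\sigma_j$ matrix over $\mathbb F$. So (1) and (P4) give
$$\mathbb E[\min(N,\sigma_j)-\nu_j\mid X,E]\le K^3\sum_{i\ge1}q^{-i^2}=O(1/q).\tag{2}$$

## 3. Exposing a random submodule level by level

When $\Omega$ is not free, submodules of the same type need not be equivalent under automorphisms of $\Omega$. A transmitter might therefore hope to gain by placing $U$ in a special position. Lemma 5 controls all positions at once.

Fix a module $T$ of type $(\kappa_j)$ with $\kappa_j\le m_j$, and put $\kappa_{s+1}=0$. Let $\iota:T\to\Omega$ be a uniform injective homomorphism. Then $\iota(T)$ is uniform among submodules of that type. Let $\iota_j:T_j\to\Omega_j$ be the restriction of $\iota$. We reveal $\iota_s,\iota_{s-1},\dots,\iota_1$ in this order.

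**Lemma 4.** Given $\iota_{j+1}$, fix an extension $\theta_0:T_j\to\Omega_j$ of it. Let $\theta=\theta_0+\phi$, where $\phi$ is uniform in $\operatorname{Hom}(\operatorname{gr}_jT,\operatorname{soc}\Omega_j)$. Then $\theta$ is injective with probability at least $1/K$. The conditional law of $\iota_j$ is the law of $\theta$ conditioned on injectivity.

*Proof.* The restriction map $\operatorname{Hom}(T_j,\Omega_j)\to\operatorname{Hom}(T_{j+1},\Omega_{j+1})$ has kernel $\operatorname{Hom}(\operatorname{gr}_jT,\operatorname{soc}\Omega_j)$, of size $q^{\kappa_jm_j}$. By (P1) it is onto.

Consider a uniform extension $\theta$ of any injective map $T_{j+1}\to\Omega_{j+1}$. It is injective exactly when it is injective on $\operatorname{soc}T_j$. Write $\operatorname{soc}T_j=\operatorname{soc}T_{j+1}\oplus T'$. The space $T'$ embeds in $\operatorname{gr}_jT$, so $\theta|_{T'}$ is a uniform linear map into $\operatorname{soc}\Omega_j$. Therefore $\theta$ is injective with probability
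$$\prod_{i=\kappa_{j+1}}^{\kappa_j-1}(1-q^{i-m_j})\ge 1/K .$$
This number does not depend on the map being extended. By induction on $j$, each $\iota_j$ is uniform among injective maps $T_j\to\Omega_j$. The lemma follows. ∎

For submodules $W,M$ of $\Omega$, define
$$\alpha_j(W,M)=\dim\ker\bigl(\operatorname{gr}_jW\to\Omega_j/(M_j+W_{j+1})\bigr),\qquad \beta_j(W,M)=m_j-r_j(W+M).$$

**Lemma 5.** Let $M$ be any fixed submodule, and let $W$ be uniform of a given type. For every set $\mathcal J$ of levels and all integers $a_j,b_j\ge0$,
$$\Pr\bigl(\alpha_j(W,M)\ge a_j\text{ and }\beta_j(W,M)\ge b_j\text{ for all }j\in\mathcal J\bigr)\le\prod_{j\in\mathcal J}K^2q^{-a_jb_j}.$$

*Proof.* Write $W=\iota(T)$. Both $\alpha_j$ and $\beta_j$ are determined by $\iota_j$. So it suffices to prove the bound for one level $j$, conditionally on $\iota_{j+1}$.

This conditioning fixes $H=M_j+W_{j+1}$. Put $\Sigma=\operatorname{soc}\Omega_j$ and $\Lambda=(H+\Sigma)/H$. The map $\theta$ of Lemma 4 induces $\bar\theta:\operatorname{gr}_jT\to\Omega_j/H$. The subspace $P=\bar\theta^{-1}(\Lambda)$ does not depend on $\phi$. Hence $\bar\theta|_P:P\to\Lambda$ is a uniform linear map between fixed vector spaces.

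Suppose $\theta=\iota_j$, and put $S'=M_j+W_j$. The kernel of $\bar\theta|_P$ has dimension $\alpha_j$. Its image lies in $S'/H$, so its cokernel maps onto
$$(S'+\Sigma)/S'\cong\Sigma/\operatorname{soc}S',$$
which has dimension $\beta_j$. Now apply (P4). Conditioning on the injectivity of $\theta$ costs a further factor of at most $K$. ∎

## 4. The converse

Let $\omega$ be a positive probability distribution on the possible output types. Let $Q$ spread the mass $\omega(\lambda)$ uniformly over the outputs of type $\lambda$. Define
$$\ell(X,y)=\log\frac{\Pr(Y=y\mid X)}{Q(y)}.$$
The standard duality bound is $C\le\max_X\mathbb E[\ell(X,Y)\mid X]$. Fix an arbitrary input $X$.

**Step 1: a pointwise bound.** The pair $(X,y)$ determines $S=U+V$, and $Y=y$ forces $U+E=S$. By (1) and (P2),
$$\Pr(Y=y\mid X)\le K^2|S|^{-N}\Pr(E\subseteq S)\le K^{s+2}q^{-\sum_j[N\sigma_j+t_j(m_j-\sigma_j)]}.$$
There are at most $K^sq^{\sum_j\lambda_j(m_j-\lambda_j+N)}$ outputs of type $\lambda$. At each level we have the identity
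$$\lambda(m-\lambda+N)-N\sigma-t(m-\sigma)=(\lambda-t)(m-\sigma)-(N-\lambda)(\sigma-\lambda).$$
Since $\lambda_j\le\min(N,\sigma_j)$, it follows that
$$\ell(X,Y)\le\sum_j(\lambda_j-t_j)(m_j-\sigma_j)-\log\omega(\lambda)+(2s+2)\log K.\tag{3}$$

**Step 2: a monotone sequence.** Put $d_j=\sigma_j-t_j\in[0,m_j-t_j]$ and $\beta_j=m_j-\sigma_j$. The sequence $(d_j)$ need not be monotone, so we compare it with one that is.

Let $\delta_j$ and $g_j$ be the dimensions of the kernel and cokernel of $\operatorname{gr}_jE\to\operatorname{gr}_jS$. Then $g_j=d_j+\delta_j$, and $g_j$ is the least number of generators of $S_j/E_j$. The module $S/E$ is a quotient of $U$, and multiplication by $\pi$ maps $S_j/E_j$ onto $S_{j+1}/E_{j+1}$. Hence $(g_j)$ is admissible.

Put $\eta_j=\min(\delta_j,\beta_j)$. Then $f_j(g_j)=\min(g_j,N-t_j)(\beta_j-\eta_j)$, and so
$$(\lambda_j-t_j)\beta_j\le\min(d_j,N-t_j)\beta_j\le f_j(g_j)+(m_j-t_j)\eta_j .$$
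Take $\omega$ uniform. There are at most $q^L$ output types, so (3) gives
$$\ell(X,Y)\le F+L+(2s+2)\log K+\sum_j(m_j-t_j)\eta_j.\tag{4}$$

**Step 3: the correction is small.** Since $S_{j+1}\subseteq U_j+E_{j+1}$, we have $\delta_j\le\alpha_j(E,U)$. Lemma 5 gives
$$\Pr(\eta_j\ge i)\le K^2q^{-i^2}.\tag{5}$$
Thus $\mathbb E\eta_j=O(1/q)$. Taking expectations in (4) proves the upper bound in Theorem 1.

For Theorem 2(b), put $\gamma=F+L+(2s+2)\log K+v\Delta$. By (4) and (5), every input satisfies $\Pr(\ell>\gamma\mid X)\le sK^2q^{-(v+1)^2}$. A codeword with decoding set $\mathcal D$ is therefore decoded correctly with probability at most
$$sK^2q^{-(v+1)^2}+q^\gamma Q(\mathcal D).$$
The decoding sets are disjoint, so averaging over at least $q^{\gamma+u}$ codewords proves Theorem 2(b). ∎

## 5. The lower bound on capacity

Let $(k_j)$ be admissible. Replacing $k_j$ by $\min(k_j,m_j)$ preserves admissibility and every $f_j(k_j)$, so assume $k_j\le m_j$. Choose $U$ uniformly of type $(k_j)$, and transmit a matrix with row module $U$. Put
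$$a_j=\min(k_j,N-t_j),\qquad b_j=(m_j-t_j-k_j)_+ .$$
For any pair of submodules $(U,V)$, define
$$z_j=(a_j-\alpha_j(U,V))_+,\qquad g(U,V)=\prod_j\mathbf 1[\beta_j(U,V)\ge b_j]\;q^{(a_j-z_j)b_j-z_j}.$$

Let $U'$ be a copy of $U$ independent of $V$. Condition on $V$, sum over the values of $(z_j)$, and apply Lemma 5 with thresholds $a_j-z_j$ and $b_j$. This gives
$$\mathbb E\,g(U',V)\le\Bigl(K^2\sum_{z\ge0}q^{-z}\Bigr)^s\le K^{3s}.$$

Now consider the true joint law of $(U,V)$. Here $S=U+E$, so $\sigma_j\le\min(m_j,k_j+t_j)$. Thus $\beta_j(U,V)\ge b_j$ always holds. The map $\operatorname{gr}_jU\to S_j/(V_j+U_{j+1})$ is onto, and its target has dimension $\sigma_j-\nu_j$. Hence $\alpha_j=k_j-\sigma_j+\nu_j$. Also
$$k_j-\sigma_j+\min(N,\sigma_j)=\min(k_j+N-\sigma_j,\ k_j)\ge a_j .$$
Therefore $z_j\le\min(N,\sigma_j)-\nu_j$, and (2) gives $\mathbb Ez_j=O(1/q)$.

The Donsker–Varadhan inequality states that $I(U;V)\ge\mathbb E\log g(U,V)-\log\mathbb E\,g(U',V)$. Together with data processing, it yields
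$$C\ge\sum_jb_j\,\mathbb E\min(a_j,\alpha_j)-O(s/q).\tag{6}$$
Here $\min(a_j,\alpha_j)=a_j-z_j$, $a_jb_j=f_j(k_j)$ and $\sum_jb_j\le\Delta$. Maximizing over $(k_j)$ completes the proof of Theorem 1. ∎

## 6. Explicit codes

We prove Theorem 2(a). The construction builds on error trapping [2] and on decoding one $\pi$-adic digit at a time [1, 5]. The new point is the placement of the headers. It works even when $k_j+t_j>N$ and when some levels carry no data.

### Encoding

For admissible $(k_j)$, put $k_{s+1}=w_{s+1}=0$ and
$$w_j=t_j+v+k_j,\qquad a_j=\min\bigl(k_j,(N-t_j-v)_+\bigr),\qquad b_j=(m_j-w_j)_+ .$$
The sequence $(w_j)$ is nonincreasing. Choose $(k_j)$ to maximize $\sum a_jb_j$ and, subject to that, to minimize $\sum k_j$.

When $f_j(k)>0$, its two factors have sum at most $m_j-t_j$. Passing to $a_j,b_j$ lowers each factor by at most $v$. Hence the maximum is at least $F-v\Delta$.

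Call level $j$ *active* if $w_j<m_j$. If $k_j>k_{j+1}$, then $j$ is active, since otherwise we could decrease $k_j$ at no cost.

Let $\Gamma\ni0,1$ be a set of representatives for $\mathbb F$. Define two $n\times m$ matrices for each level:

* The header $H^{(j)}$ has a $1$ in position $(i,\,t_j+v+i)$ for $k_{j+1}<i\le k_j$, and zeros elsewhere.
* The data matrix $D^{(j)}$ has arbitrary entries from $\Gamma$ in rows $1,\dots,a_j$ and columns $w_j+1,\dots,m_j$, and zeros elsewhere.

Transmit
$$X=\sum_{j=1}^s\pi^{s-j}\bigl(H^{(j)}+D^{(j)}\bigr).$$
This gives $q^{\sum a_jb_j}$ codewords. The rows $x_i$ of $X$ lie in $\Omega$, and $\pi^{j-1}x_i=0$ for $i>k_j$.

Fix a codeword and a matrix $A$ of rank $n$. Write $E=\iota(T)$ as in Section 3. Choose generators $e_1,\dots,e_{t_1}$ of $T$ with $\pi^{j-1}e_i=0$ for $i>t_j$. By (P3), we may take $Z$ to be $B$ times the matrix with rows $\iota(e_i)$. Here $B\in R^{N\times t_1}$ is uniform of rank $t_1$ and independent of $\iota$.

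### Two likely events

Let $p_j$ delete all coordinates after the first $w_j$. Let $\mathcal I_j$ be the event that $p_j$ is injective on $S_j$. It is determined by $\iota_j$, and $\mathcal I_{s+1}$ always holds.

**Lemma 6.** Condition on a value of $\iota_{j+1}$ for which $\mathcal I_{j+1},\dots,\mathcal I_s$ hold. Then $\mathcal I_j$ fails with probability at most $q^{-v}/(q-1)$.

*Proof.* The module $\Omega_j$ is supported on the first $m_j$ coordinates, so $\mathcal I_j$ always holds at an inactive level. Suppose $j$ is active. Write $p=p_j$ and $w=w_j$. The module $M=p(S_{j+1})\subseteq R^w$ is fixed by the conditioning. With $\theta=\theta_0+\phi$ as in Lemma 4, define
$$\psi:\mathbb F^{k_j}\oplus\operatorname{gr}_jT\to R^w/M,\qquad \psi(c,z)=p\Bigl(\sum_{i\le k_j}c_i\pi^{j-1}x_i+\theta z\Bigr)+M .$$
The value does not depend on the lifts of $c$ and $z$.

*Step 1: it suffices that $\psi$ be injective.* If $\psi$ is injective, then $\ker\theta\subseteq T_{j+1}$, so $\theta$ is injective. Thus conditioning on the injectivity of $\theta$ can only increase the probability that $\psi$ is injective. Moreover, if $\theta=\iota_j$ and $\psi$ is injective, any element of $S_j$ killed by $p$ lies in $S_{j+1}$. It is then zero by $\mathcal I_{j+1}$, since $w_{j+1}\le w$.

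*Step 2: $\psi(c,0)\ne0$ for $c\ne0$.* Lift $c$ to a vector over $\Gamma$ and pad it with zeros to length $n$. Let $i$ be its first nonzero position, and define $l\ge j$ by $k_{l+1}<i\le k_l$. If $\psi(c,0)=0$, then $p(\pi^{j-1}cX)=p(\pi^jy)$ for some $y\in S$. Multiplying by $\pi^{l-j}$ gives
$$p\bigl(\pi^{s-1}c\,(H^{(l)}+D^{(l)})\bigr)=p(\pi^ly).$$
The left side vanishes in the first $w_{l+1}$ coordinates. By $\mathcal I_{l+1}$, this forces $\pi^ly=0$. But the left side is nonzero in coordinate $t_l+v+i\le w$, a contradiction.

*Step 3: the remaining vectors.* Put $r=r_1(M)$ and $\Lambda=(M+\operatorname{soc}R^w)/M$, so that $\dim\Lambda=w-r$. The subspace $P=\psi^{-1}(\Lambda)$ contains $\ker\psi$ and does not depend on $\phi$.

Following $\psi$ by multiplication by $\pi$ gives a surjection onto $M/\pi M$ that kills $P$. Hence $\dim P\le k_j+t_j-r$.

Since $w\le m_j$, we have $p(\operatorname{soc}\Omega_j)=\operatorname{soc}R^w$. So for $(c,z)\in P$ with $z\ne0$, the vector $\psi(c,z)$ is uniform on $\Lambda$. By Step 2 and a union bound over the lines of $P$,
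$$\Pr(\ker\psi\ne0)\le\frac{q^{k_j+t_j-r}}{q-1}\,q^{-(w-r)}=\frac{q^{-v}}{q-1}.\qquad∎$$

For $a_j>0$, let $\mathcal B_j$ be the event that the first $a_j$ columns of $A$, together with the first $t_j$ columns of $B$, are linearly independent modulo $\pi$. Those columns of $B$ span a uniform $t_j$-dimensional subspace of $\mathbb F^N$. It contains a given line with probability at most $q^{t_j-N}$. So $\mathcal B_j$ fails with probability at most
$$\frac{q^{a_j+t_j-N}}{q-1}\le\frac{q^{-v}}{q-1}.$$

All the events $\mathcal I_j$ and $\mathcal B_j$ therefore hold with probability at least $1-2sq^{-v}/(q-1)$. We show that decoding then succeeds.

### Decoding

Proceed through $j=s,s-1,\dots,1$, skipping levels with $a_jb_j=0$. At level $j$ the decoder knows
$$X'=\pi^{j-1}X-\pi^{s-1}D^{(j)},$$
because this matrix involves only headers and previously decoded data. Note that $p_j(X')=p_j(\pi^{j-1}X)$. The decoder finds any $J\in R^{a_j\times N}$ and $J'\in R^{a_j\times(n-a_j)}$ satisfying the linear system
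$$p_j\bigl(\pi^{j-1}JY-[\,I\ \ J'\,]X'\bigr)=0.\tag{7}$$

*A solution exists.* By $\mathcal B_j$, the matrix formed from the indicated columns of $A$ and $B$ has a left inverse over $R$. Let $J$ consist of the first $a_j$ rows of that inverse. Then $\pi^{j-1}JZ=0$ and $JA=[\,I\ \ J'\,]$ for some $J'$, so (7) holds.

*Every solution recovers the data.* The rows of $\pi^{j-1}(JY-[\,I\ \ J'\,]X)$ lie in $S_j$ and are killed by $p_j$. They vanish by $\mathcal I_j$. Hence
$$\pi^{j-1}JY-[\,I\ \ J'\,]X'=[\,I\ \ J'\,]\,\pi^{s-1}D^{(j)} .$$
The right side consists of the first $a_j$ rows of $\pi^{s-1}D^{(j)}$, which determine $D^{(j)}$.

Each of the at most $s$ systems is solved by Smith normal form in $O((N+m)^3)$ ring operations. This proves Theorem 2(a). ∎

## 7. Fields: proof of Theorem 3

Let $s=1$ and drop the level subscripts. Put $h(k)=\rho_k(m-t-k)$ for $0\le k\le\min(n,m-t)$. Kernels of matrices are left kernels.

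Suppose $W,W'\subseteq\mathbb F^N$ are independent random subspaces of codimensions $k$ and $t$, and at least one is uniform. By symmetry and the definition of $\rho_k$,
$$\mathbb E\dim(W\cap W')=N-t-\rho_k.\tag{8}$$

**Lower bound.** In Section 5 we now have $\alpha=\dim(U\cap V)$. The space $U\cap V$ contains $\{cAX:cZ=0\}$. The dimension of this subspace is at most $a=\min(k,N-t)$, and by (8) its mean is $\rho_k$. Thus (6) gives $C\ge h(k)-O(1/q)$ for every $k$.

**Upper bound, step 1: the mean output rank.** Fix $X$ and $E$, and let $d=\sigma-t$, so that $0\le d\le\min(n,m-t)$. We claim that
$$\mathbb E[\lambda\mid X,E]\le t+\rho_d.\tag{9}$$

Condition also on $A$. The subspace $W=\{c:cAX\in E\}$ has codimension $d$. Let $\xi,\zeta\in\operatorname{Hom}(W,E)$ be the maps $c\mapsto cAX$ and $c\mapsto cZ$. Then $\lambda=d+\operatorname{rank}(\xi+\zeta)$.

The probability of a given $\zeta$ is proportional to its number of surjective extensions $\mathbb F^N\to E$. This number is a nondecreasing function of $\operatorname{rank}\zeta$. Translation by $\xi$ permutes $\operatorname{Hom}(W,E)$, so the rearrangement inequality gives
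$$\mathbb E\operatorname{rank}(\xi+\zeta)\le\mathbb E\operatorname{rank}\zeta=N-d-\mathbb E\dim(W\cap\ker Z).$$
Together with (8), this proves (9).

**Step 2: concavity.** Truncate the columns of a uniform invertible matrix to their first $N-t$ entries. Then $\epsilon_k=\rho_k-\rho_{k-1}$ is the probability that the $k$th truncated column lies outside the span of the earlier ones. The columns are exchangeable, so $\epsilon_k$ is nonincreasing.

For $k\le N-t$, the preimage of that span is a proper subspace of $\mathbb F^N$ containing the earlier columns. Hence $\epsilon_k\ge1-1/q\ge1/2$. At interior points of the domain of $h$,
$$h(k+1)-2h(k)+h(k-1)=(\epsilon_{k+1}-\epsilon_k)(m-t-k)-\epsilon_{k+1}-\epsilon_k .$$
This is always nonpositive, and it is at most $-1/2$ when $k\le N-t$.

Let $k^*$ maximize $h$, and write $\bar k=\min(k,N-t)$. Walk from $k^*$ to $d$ in unit steps. No step increases $h$. Each step starting at a point $k\ne k^*$ with $k\le N-t$ decreases $h$ by at least $1/2$. Therefore
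$$h(d)\le G-\tfrac12\bigl(|\bar d-\bar k^*|-1\bigr)_+ .\tag{10}$$

**Step 3: the reference distribution.** In (3), take
$$\omega(\lambda)\ \propto\ q^{-(|\lambda-t-\bar k^*|-1)_+/2}.$$
The normalizing sum is at most $3+2\sum_{i\ge1}2^{-i/2}<8$. Over a field, $\nu=\lambda$ and $\min(N,\sigma)=t+\bar d$. So (2) gives
$$\mathbb E[-\log\omega(\lambda)\mid X,E]\le\log8+\tfrac12\bigl(|\bar d-\bar k^*|-1\bigr)_++O(1/q).$$
Combining this with (3), (9) and (10) yields $\mathbb E[\ell(X,Y)\mid X,E]\le G+\log8+O(1/q)$. The duality bound completes the proof. ∎

**Sharpness of the lower bound in Theorem 1.** Take $s=1$, $n=N=2u$, $t=u$ and $m=4u$. Then $F=2u^2$ and $\Delta=3u$. Since $\rho_k\le\min(k,u)$, we have $h(k)\le2u^2-u$ for $k\ne u$.

Two independent uniform $u$-dimensional subspaces of $\mathbb F^{2u}$ are complementary with probability $q^{u^2}/\binom{2u}{u}_q\le q/(q+1)$. By (8), $\rho_u\le u-1/(q+1)$. Theorem 3 now gives
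$$C\le F-\frac{2\Delta}{3(q+1)}+O(1).$$
So the loss of order $\Delta/q$ in Theorem 1 cannot be removed, even over fields with $m\ge2N$.
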